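\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\Pl}[1]{\mathcal{P}_{#1}}
\newcommand{\arena}{\mathcal{A}}
\newcommand{\Terms}{\mathsf{T}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\aut}[1]{\mathfrak{#1}}

\title{Characterizing Regular Tree Languages through\\ Finite-Memory Strategies in Games on Infinite Graphs}
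\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-player games on infinite graphs whose outcomes are infinite \emph{trees}: every edge carries a term, and the game goes on from all the states occurring in that term. A winning condition is an arbitrary set of trees. We prove that a tree language is regular in the sense of Rabin if and only if finite memory suffices for both players in all such games. Over finite alphabets, this identifies monadic second-order logic as the largest negation-closed class of branching-time specifications that always admit finite-state controllers in these games. The memory may depend on the arena and observe its edges, and no determinacy or definability assumption is made. The result carries to infinite trees the characterization of $\omega$-regular word languages by Bouyer, Randour and Vandenhove, which relied on memory that only observes colors. It also yields a lift: finite memory in two restricted classes of arenas gives one bound on the memory that is valid in all arenas.
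\end{abstract}

\section{Introduction}

\paragraph{Games on graphs and synthesis.}
In the usual model of reactive synthesis, two players $\Pl1$ and $\Pl2$ move a token on a colored graph, and the resulting infinite word decides the winner. A branching-time specification instead constrains the whole computation tree of a system. The corresponding games have plays that split into independent subplays, and their outcome is a tree. They appear as synthesis against reactive environments~\cite{KMTV00} and as branching games~\cite{Mio12,PS16}. We consider such games on graphs of any cardinality, with an arbitrary set of trees as winning condition.

\paragraph{Strategy complexity.}
A winning strategy can be implemented as a controller when it uses finitely many memory states. We ask for which specifications this is always possible, for the system and for its opponent.

For words, Colcombet and Niwi\'nski~\cite{CN06} showed that a prefix-independent condition needing no memory for either player is a parity condition. Bouyer, Randour and Vandenhove~\cite{BRV23} then showed that the conditions for which both players can use finite \emph{chromatic} memory, which only reads colors, are exactly the $\omega$-regular ones. Their proof equips the memory structure itself with priorities. This cannot be expected to work for trees, because deterministic top-down automata do not recognize all regular tree languages.

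\paragraph{Regular tree languages.}
The regular languages of infinite trees are those recognized by parity tree automata or, equivalently, defined in monadic second-order logic (MSO)~\cite{Rab69,Tho97}. They subsume the usual branching-time temporal logics. In contrast with words and finite trees, they have proved hard to describe without assuming an automaton or a formula from the start.

\paragraph{Congruence.}
The natural attempt is to ask for a congruence of finite index~\cite{BI09,Blu13}. Boja\'nczyk and Klin~\cite{BK19} showed that this fails: some non-regular language is recognized by a finitely generated algebra that is finite on every sort. Colcombet, Doumane and Kuperberg~\cite{CDK25} showed that it succeeds when one considers only \emph{regular trees}, that is, unfoldings of finite graphs. Their theorem leaves the membership of all other trees unconstrained.

\paragraph{Contributions.}
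We prove that \emph{a language of infinite trees is regular if and only if both players can win with finite memory whenever they can win} (Theorem~\ref{thm:char}). The memory is general: it observes edges, and its size may depend on the arena. The games need not be determined, and the language is not assumed to be definable in any sense.

The main work is the implication from memory to regularity. We first show that finite memory lets one \emph{fold} winning graphs along a relation resembling a well-quasi-order. We use folding twice. Combined with Silver's partition theorem, it forces a syntactic congruence to have finite index. Combined with parity signatures, it shows that the language is determined by its regular trees. Between these two steps, we build an automaton that is correct on regular trees.

The proof uses only two kinds of arenas: \emph{sequential} ones, whose plays never split, and \emph{linear} ones, whose subplays are never copied. Finite memory in these two classes therefore implies bounded memory in all arenas (Theorem~\ref{thm:lift}).

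\paragraph{Related works.}
Ohlmann~\cite{Ohl23} and Casares and Ohlmann~\cite{CO25a,CO25b} characterize the memory of a single player, for word conditions, through ordered universal graphs. The auxiliary arena of our Lemma~\ref{lem:fold} is adapted from their structuration argument. They forbid memory updates on uncolored edges; we allow them, which requires a different argument. Kozachinskiy~\cite{Koz22} separates general from chromatic memory on finite arenas and raises the question for infinite ones.

The construction of the automaton in Section~\ref{sec:regular} follows the method of~\cite{CDK25}: pass to sets of contexts, make them extremal, and split each letter into unary directions. That part is essentially due to those authors. We give a complete proof, which finite memory makes short. The implication from regularity to finite memory uses standard tools~\cite{MS95,KMTV00}.

\paragraph{Structure.}
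Section~\ref{sec:prelim} defines the games and Section~\ref{sec:main} states the results. Sections~\ref{sec:properties} and~\ref{sec:regular} prove that finite memory implies regularity. Section~\ref{sec:appl} gives applications, and Appendix~\ref{app} proves the converse implication.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a non-empty set of \emph{letters}, of any cardinality. Each letter has a positive arity, and the arities are bounded.

\paragraph{Terms and trees.}
A \emph{term} over a set $X$ is a finite or infinite ordered tree whose leaves are labeled by $X$ and whose inner nodes are labeled by letters of the appropriate arity. We write $\Terms(X)$ for the set of these terms. A term is \emph{guarded} if its root is a letter. A \emph{tree} is an element of $\Terms(\emptyset)$. It is \emph{regular} if it has finitely many distinct subtrees.

A \emph{context} is an element of $\Terms(\{x\})$. The variable $x$ may occur infinitely often or not at all, so trees are contexts. We write $c[t]$, or just $ct$, for the result of substituting $t$ for every occurrence of $x$ in $c$. An infinite product $c_0c_1\cdots$ of guarded contexts is a tree, and $c^\omega=ccc\cdots$.

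A \emph{system} consists of a finite set $V$ of variables, an equation $v=t_v$ with $t_v\in\Terms(V)$ guarded for each $v\in V$, and a root term in $\Terms(V)$. The equations have a unique solution in trees. Substituting it in the root term gives the \emph{tree of the system}.

\paragraph{Arenas.}
An \emph{arena} $\arena$ has a set of \emph{states} $S=S_1\uplus S_2$, where $S_i$ belongs to $\Pl i$, and a set of \emph{edges} $E\subseteq S\times\Terms(S)$. An edge is written $s\to t$. Its \emph{successors} are the states occurring in $t$, and $\suc(e)$ is the set of successors of $e$. The edge is \emph{silent} if $t$ is just a state. We require that some edge leaves each state and that there is no infinite path of silent edges. Arenas may have any cardinality.

An arena is \emph{sequential} if every edge has at most one successor. It is \emph{linear} if no state occurs twice in the term of an edge.

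\paragraph{Strategies.}
A \emph{history} is a sequence $s_0e_1s_1\cdots e_ns_n$ in which $e_j$ leaves $s_{j-1}$ and $s_j\in\suc(e_j)$. A \emph{play} from $s$ assigns to each history $h$ starting in $s$ an edge $e_h$ leaving its last state. Let $\out(h)$ be the term of $e_h$ with every occurrence of each successor $s'$ replaced by $\out(he_hs')$. These equations define trees uniquely, and $\out(s)$ is the \emph{outcome} of the play.

A \emph{strategy} $\sigma$ of $\Pl i$ chooses an edge for each history ending in $S_i$. A play is \emph{consistent} with $\sigma$ if it makes the same choices on these histories. A \emph{memory structure} is a finite set $M$ with an initial element $m_0$ and a function $\upd\colon M\times E\times S\to M$. Along a history, it computes $m_j=\upd(m_{j-1},e_j,s_j)$. A strategy is \emph{finite-memory}, with $|M|$ memory states, if for some such structure its choices depend only on $s_n$ and $m_n$.

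\begin{remark}
A sequential arena is an ordinary edge-colored arena whose colors are contexts. Linear arenas are infinite, non-stochastic versions of branching games. When a state occurs several times in a term, one subplay is copied to all its occurrences. The players thus do not observe these directions, as in synthesis with incomplete information~\cite{KV97}.
\end{remark}

\paragraph{Winning conditions.}
A \emph{winning condition} is any set $L$ of trees. We put $L_1=L$ and $L_2=\Terms(\emptyset)\setminus L$. A strategy of $\Pl i$ is \emph{winning} from $s$ if all plays from $s$ consistent with it have their outcome in $L_i$.

We say that $\Pl i$ \emph{has finite memory} on a class of arenas if, in every arena of the class, $\Pl i$ has a finite-memory winning strategy from each state from which he has a winning strategy. The condition $L$ has finite memory on the class if both players do.

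\begin{remark}
Determinacy is not part of the definition, since it already fails for regular conditions~\cite{PS16}. For instance, let $\Pl1$ choose the left subtree of the root and $\Pl2$ the right one, and let $L$ require that they start with the same letter.
\end{remark}

\paragraph{Regular languages.}
A \emph{parity tree automaton} has finitely many states, each with a priority in $\IN$, an initial state, and transitions $(q,a,q_1,\dots,q_n)$ for letters $a$ of arity $n$. It accepts a tree if it has a run in which, on every branch, the largest priority seen infinitely often is even. A language is \emph{regular} if some such automaton recognizes it. An automaton distinguishes only finitely many classes of letters, so the classical theory applies even if $\Sigma$ is infinite.

We use the following facts~\cite{Tho97,Zie98}. Regular tree languages are closed under complement. Parity games on arbitrary graphs are determined, with positional strategies that win on the whole winning regions. Every $\omega$-regular word language has a deterministic parity automaton, and it contains an ultimately periodic word if it is non-empty.

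\section{Concepts and characterization}\label{sec:main}

Fix a winning condition $L$. Our two concepts concern contexts and arenas, respectively.

\paragraph{Syntactic equivalence.}
The following is the analog for trees of Arnold's congruence~\cite{Arn85}.

\begin{definition}
For contexts $c,c'$, we write $c\sim c'$ if, for every context $p$ and every guarded context $e$,
\[ p(ce)^\omega\in L\iff p(c'e)^\omega\in L. \]
We write $c\equiv c'$ if $ct\in L\iff c't\in L$ for every tree $t$.
\end{definition}

Taking $p=x$ and a tree for $e$ shows that $\sim$ refines $\equiv$.

\paragraph{Foldability.}
A relation $\sqsubseteq$ on a set is \emph{almost full} if every infinite sequence $s_0,s_1,\dots$ has indices $i<j$ with $s_i\sqsubseteq s_j$. Such a relation is reflexive, but need not be transitive. For an arena $\arena$ and $f\colon S\to S$, the arena $\arena^f$ is obtained by replacing, in the term of each edge, every state $s$ by $f(s)$.

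\begin{definition}
A set $K$ of trees is \emph{foldable} on a class of arenas if the following holds. Let $\arena$ be an arena of the class without silent edges, and let $r$ be a state such that all plays from $r$ have their outcome in $K$. Then there is an almost full relation $\sqsubseteq$ on $S$ such that, whenever $f(s)\sqsubseteq s$ for all $s$, all plays of $\arena^f$ from $r$ also have their outcome in $K$.
\end{definition}

The owners of the states play no role in this definition.

\begin{example}
Let $a,b$ be unary letters and let $K$ consist of the words with infinitely many $a$'s. Suppose that each edge of $\arena$ carries one letter and that all states are reachable from $r$. There is no infinite path of $b$-edges, so states have ordinal ranks that decrease along these edges. One can take $s'\sqsubseteq s$ when the rank of $s'$ is at most that of $s$.
\end{example}

\paragraph{Main results.}
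Our technical result has two parts, one for each class of arenas.

\begin{theorem}\label{thm:tech}
Let $L$ be a set of trees.
\begin{enumerate}
\item If $L$ has finite memory on sequential arenas, then $\sim$ has finite index.
\item If $\sim$ has finite index and $L$ has finite memory on linear arenas, then $L$ is regular.
\end{enumerate}
\end{theorem}

The two items are proved in Sections~\ref{sec:properties} and~\ref{sec:regular}. The converse direction is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:easy}
If $L$ is regular, there is $k\in\IN$ such that, in every arena, each player has a strategy with at most $k$ memory states that wins from every state from which he can win.
\end{proposition}

The next two theorems follow at once from Theorem~\ref{thm:tech} and Proposition~\ref{prop:easy}.

\begin{theorem}[Characterization]\label{thm:char}
A language of infinite trees is regular if and only if it has finite memory on all arenas.
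\end{theorem}

\begin{theorem}[Lift]\label{thm:lift}
If $L$ has finite memory on sequential arenas and on linear arenas, then it has finite memory on all arenas. Moreover, the number of memory states can be bounded independently of the arena, and each player can use a single strategy for all his winning states.
\end{theorem}

\paragraph{Classes of arenas.}
Our proof uses silent edges, infinite terms and uncountable arenas. It uses the copying of subplays only for the first item of Theorem~\ref{thm:tech}. We do not know whether finite memory on linear arenas alone implies regularity. The second item shows that a counterexample would need $\sim$ to have infinite index.

\section{Two properties of finite-memory winning conditions}\label{sec:properties}

\paragraph{Foldability.}
We begin with the property on which both halves of the proof rest.

\begin{lemma}\label{lem:fold}
If $\Pl i$ has finite memory on sequential (resp.\ linear) arenas, then $L_i$ is foldable on sequential (resp.\ linear) arenas.
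\end{lemma}

\begin{proof}
Let $\arena$ and $r$ be as in the definition, for $K=L_i$. We build an arena $\mathcal B$. For each $s\in S$, it has two states $s$ and $\hat s$, both owned by the opponent of $\Pl i$. For each non-empty $X\subseteq S$, it has a state $X$ owned by $\Pl i$. Its edges are:
\begin{itemize}
\item $s\to\hat t$ for each edge $s\to t$ of $\arena$, where $\hat t$ is $t$ with each state $s'$ replaced by $\hat{s}'$;
\item silent edges $\hat s\to X$ and $X\to s$ whenever $s\in X$.
\end{itemize}
Silent paths have length at most two, and $\mathcal B$ is sequential or linear whenever $\arena$ is.

Player $\Pl i$ wins $\mathcal B$ from $r$ by answering each move $\hat s\to X$ with $X\to s$, because the outcome is then an outcome of $\arena$ from $r$. So he has a winning strategy $\sigma$ with a finite memory $M$. For $m\in M$ and $s\in X$, let $\ch(m,s,X)\in X$ be the answer of $\sigma$ when the memory at $\hat s$ is $m$ and the opponent moves to $X$. For a fixed $X$, at most $|M|$ answers occur. Define
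\[ s'\sqsubseteq s \quad\text{if for every } m\in M \text{ there is } X\ni s \text{ with } \ch(m,s,X)=s'. \]

Suppose that $f(s)\sqsubseteq s$ for all $s$. From $\hat s$, the opponent can force $\sigma$ to move to $f(s)$, whatever the current memory is. He can therefore reproduce any play of $\arena^f$ from $r$. At a state of $S$, he picks an edge of $\arena$ whose image is the edge used by that play, and at $\hat s$ he forces $f(s)$. The outcome is the same, and it lies in $L_i$ because $\sigma$ is winning.

It remains to show that $\sqsubseteq$ is almost full. It is reflexive, by taking $X=\{s\}$. So consider a sequence $s_0,s_1,\dots$ of distinct states. Fix a non-principal ultrafilter $\mathcal U$ on $\IN$ and put
\[ J_{m,n}=\{j \mid \ch(m,s_j,X)=s_n \text{ for some } X\ni s_j\},\qquad I_m=\{n\mid J_{m,n}\in\mathcal U\}. \]
We claim that $I_m\in\mathcal U$. Otherwise $N=\IN\setminus I_m$ belongs to $\mathcal U$. Let $X=\{s_j\mid j\in N\}$. The map $j\mapsto\ch(m,s_j,X)$ takes finitely many values on $N$, so it is constant on a set in $\mathcal U$. Its value there is some $s_n$ with $n\in N$. But then $n\in I_m$, a contradiction.

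As $M$ is finite, we can choose $n\in\bigcap_m I_m$, and then $j>n$ in $\bigcap_m J_{m,n}$. This gives $s_n\sqsubseteq s_j$.
\end{proof}

\paragraph{Finite index of $\equiv$.}
For the rest of this section, \textbf{$L$ has finite memory on sequential arenas}. When $s'\sqsubseteq s$, \emph{redirecting $s$ to $s'$} means applying the map $f$ that sends $s$ to $s'$ and fixes all other states.

\begin{lemma}\label{lem:matrix}
If a matrix $F\colon A\times B\to\{1,2\}$ has infinitely many distinct rows, there are $\beta\in\{1,2\}$ and sequences $(a_i)$, $(b_i)$ such that $F(a_i,b_i)=\beta\neq F(a_j,b_i)$ for all $i<j$.
\end{lemma}

\begin{proof}
Start with an infinite set $A_0$ of pairwise distinct rows. Given $A_i$, pick a column $b_i$ that is not constant on it. This splits $A_i$ into two non-empty parts. Let $A_{i+1}$ be an infinite one, and pick $a_i$ in the other. Finally, pass to a subsequence on which $F(a_i,b_i)$ is constant.
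\end{proof}

\begin{lemma}\label{lem:prefix}
The relation $\equiv$ has finite index.
\end{lemma}

\begin{proof}
Otherwise, Lemma~\ref{lem:matrix} gives $\beta$, contexts $p_i$ and trees $t_i$ with $p_it_i\in L_\beta$ and $p_jt_i\notin L_\beta$ for $i<j$. The $p_i$ are distinct, so we may assume that they are guarded. Consider the sequential arena with edges $r\to p_i[s_i]$ and $s_i\to t_i$, for $i\in\IN$. Its outcomes from $r$ lie in $L_\beta$. Lemma~\ref{lem:fold} gives $i<j$ with $s_i\sqsubseteq s_j$. Redirecting $s_j$ to $s_i$ yields $p_jt_i\in L_\beta$, a contradiction.
\end{proof}

\paragraph{Finite index of $\sim$.}
We want to apply a partition theorem to infinite products of contexts. This needs some topological regularity, which $L$ was not assumed to have. Folding provides it.

\begin{lemma}\label{lem:analytic}
Let $u_0,u_1,\dots$ be guarded contexts. Put $t=u_0u_1\cdots$ and $t^{i,j}=u_0\cdots u_i(u_{i+1}\cdots u_j)^\omega$ for $i<j$. Then $t\in L$ if and only if there is an infinite $Z\subseteq\IN$ such that $t^{i,j}\in L$ for all $i<j$ in $Z$.
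\end{lemma}

\begin{proof}
Let $t\in L_\beta$. The arena with edges $r\to u_0[s_0]$ and $s_n\to u_{n+1}[s_{n+1}]$ has $t$ as its only outcome from $r$. By Lemma~\ref{lem:fold}, every infinite $Z$ contains $i<j$ with $s_i\sqsubseteq s_j$. Redirecting $s_j$ to $s_i$ gives $t^{i,j}\in L_\beta$.

If $\beta=2$, this shows that no $Z$ as in the statement exists. If $\beta=1$, Ramsey's theorem gives an infinite $Z$ on which the $t^{i,j}$ are all in $L$ or all outside $L$, and the second case is excluded.
\end{proof}

Let $[\IN]^\omega$ be the space of infinite subsets of $\IN$, with the topology inherited from $2^\IN$. Silver's theorem~\cite{Sil70} states that, for every analytic $\mathcal X\subseteq[\IN]^\omega$, there is an infinite $H\subseteq\IN$ whose infinite subsets are either all in $\mathcal X$ or all outside $\mathcal X$.

\begin{proposition}[First item of Theorem~\ref{thm:tech}]
The relation $\sim$ has finite index.
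\end{proposition}

\begin{proof}
Suppose not. Lemma~\ref{lem:matrix} gives $\beta$, contexts $c_i$ and $p_i$, and guarded contexts $e_i$ such that $p_i(c_ie_i)^\omega\in L_\beta$ and $p_i(c_je_i)^\omega\notin L_\beta$ for $i<j$. We may pass to subsequences. The $c_i$ are distinct, so we may assume that they are guarded. By Lemma~\ref{lem:prefix}, we may assume that all $p_i$ are $\equiv$-equivalent, and hence replace them by one context $p$. Thus
\begin{equation}\label{eq:pattern}
p(c_je_j)^\omega\in L_\beta \quad\text{and}\quad p(c_je_i)^\omega\notin L_\beta \qquad (i<j).
\end{equation}
By Lemma~\ref{lem:prefix} again, we may assume that $pc_i\equiv pc_j$ and $pc_ie_i\equiv pc_je_j$ for all $i,j$.

For an infinite set $A=\{a_0<a_1<\cdots\}$, let
\[ t_A=(pc_{a_0}e_{a_0})(c_{a_1}e_{a_1})(c_{a_2}e_{a_2})\cdots. \]
For this factorization, the tree $t_A^{i,j}$ depends only on $a_0,\dots,a_j$. So the set of pairs $(A,Z)$ such that $t_A^{i,j}\in L$ for all $i<j$ in $Z$ is closed in $[\IN]^\omega\times[\IN]^\omega$. By Lemma~\ref{lem:analytic}, its projection is $\{A\mid t_A\in L\}$, which is therefore analytic. By Silver's theorem, after passing to a last subsequence, there is $\gamma\in\{1,2\}$ such that $t_A\in L_\gamma$ for every infinite $A$.

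Now consider the sequential arena with edges
\[ r\to pc_j[v_j],\qquad v_j\to e_j[s_j],\qquad s_i\to c_j[v_j]\quad (i<j). \]
Each outcome from $r$ is some $t_A$, and so lies in $L_\gamma$. Let $\sqsubseteq$ be given by Lemma~\ref{lem:fold}. We use it in two ways.

First, there are $i<j$ with $s_i\sqsubseteq s_j$. After redirecting $s_j$ to $s_i$, the path $r,v_i,s_i,v_j,s_i,v_j,\dots$ gives $pc_ie_i(c_je_j)^\omega\in L_\gamma$. Since $pc_ie_i\equiv pc_je_j$, we get $p(c_je_j)^\omega\in L_\gamma$. By~\eqref{eq:pattern}, $\gamma=\beta$.

Second, there are $i<j$, possibly different from the previous ones, with $v_i\sqsubseteq v_j$. After redirecting $v_j$ to $v_i$, the path $r,v_i,s_i,v_i,s_i,\dots$ gives $pc_i(e_ic_j)^\omega\in L_\gamma$. Since $pc_i\equiv pc_j$, the tree $pc_j(e_ic_j)^\omega=p(c_je_i)^\omega$ is in $L_\gamma$. By~\eqref{eq:pattern}, $\gamma\ne\beta$, a contradiction.
\end{proof}

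\section{From properties of a winning condition to regularity}\label{sec:regular}

In this section, \textbf{$\sim$ has finite index and $L$ has finite memory on linear arenas}.

\paragraph{Proof ideas.}
We first extend the finite index from contexts to sets of contexts. We then label the nodes of a finite graph by maximal sets of contexts, so that membership of its unfolding in $L$ can be checked one path at a time. This gives an automaton that is correct on regular trees. Finally, folding shows that any error of the automaton would also occur on a regular tree.

\paragraph{Sets of contexts and grammars.}
All sets of contexts are non-empty, unless stated otherwise. A set is \emph{guarded} if its elements are. The product $CD$ consists of the contexts obtained from some $c\in C$ by replacing the occurrences of $x$, \emph{independently of each other}, by elements of $D$. Infinite products of guarded sets, and $C^\omega$, are defined in the same way and are sets of trees. Grouping consecutive factors does not change a product. For a letter $a$ of arity $n$, we put $a(D_1,\dots,D_n)=\{a(d_1,\dots,d_n)\mid d_i\in D_i\}$.

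A \emph{grammar} $G$ has a finite set $V$ of nonterminals and, for each $v\in V$, a non-empty and possibly infinite set of rules $v\to t$ with $t\in\Terms(V)$ guarded. For $t\in\Terms(V)$, let $G(t)$ be the set of trees obtained from $t$ by rewriting nonterminals forever, each occurrence independently. For $w\in V$, let $G_w(t)$ be the set of contexts obtained in the same way, except that occurrences of $w$ are not rewritten and become $x$. The set $G_w(t)$ does not depend on the rules of $w$. Cutting derivations at the occurrences of $w$ gives
\begin{equation}\label{eq:cut}
G(t)=G_w(t)\,G(w)\qquad\text{and}\qquad G(w)=\Bigl(\,\bigcup_{w\to t}G_w(t)\Bigr)^{\omega}.
\end{equation}

Write $[k]=\{1,\dots,k\}$. A \emph{$k$-marking} of $t\in\Terms(V)$ is a term over $V\times[k]$ that becomes $t$ when the second components are erased.

\begin{lemma}\label{lem:small}
There is $k$ with the following property. Let $G$ be a grammar and $P\subseteq\Terms(V)$ be such that $G(t)\not\subseteq L$ for some $t\in P$. Then there is a system over $V\times[k]$ whose tree is outside $L$, whose root term is a $k$-marking of an element of $P$, and whose equation for each $(v,m)$ is given by a $k$-marking of a rule of $v$.
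\end{lemma}

\begin{proof}
Turn $(G,P)$ into a linear arena owned by $\Pl2$. Take the rules as edges, and add a new state $r$ with edges $r\to t$ for $t\in P$. Then replace each leaf of each edge by a fresh state, which has a single silent edge to the nonterminal that labeled the leaf. The outcomes from $r$ form the set $\bigcup_{t\in P}G(t)$, so $\Pl2$ wins from $r$.

Some number $k$ of memory states suffices in all arenas obtained in this way. Otherwise, choose for each $n$ one that needs more than $n$ states. Form their disjoint union, and add a state of $\Pl1$ with silent edges to their roots. In this linear arena, $\Pl2$ wins from the new state but not with finite memory, a contradiction.

Take a winning strategy with memory $[k]$. The equation for $(v,m)$ is the rule chosen at $v$ with memory $m$, where each leaf is marked with the memory state on reaching its nonterminal. The root term is obtained likewise. The tree of this system is the outcome of the strategy.
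\end{proof}

Fix this $k$. For guarded $c,c'\in\Terms(\{x_1,\dots,x_n\})$, write $c\sim_n c'$ if
\[ p\,(c[d_1,\dots,d_n])^\omega\in L\iff p\,(c'[d_1,\dots,d_n])^\omega\in L \]
for all contexts $p$ and all guarded contexts $d_1,\dots,d_n$. On guarded contexts, $\sim_1$ is $\sim$.

\begin{lemma}\label{lem:replace}
Suppose that a system has an equation $u=c[v_1,\dots,v_n]$ with all $v_i\neq u$. Replacing $c$ by some $c'\sim_n c$ does not change whether the tree of the system is in $L$. Moreover, $\sim_n$ has finite index.
\end{lemma}

\begin{proof}
Solve the other equations, treating $u$ as the variable $x$. The root term becomes a context $p$, and each $v_i$ becomes a guarded context $d_i$. The tree of the system is $p(c[d_1,\dots,d_n])^\omega$, which proves the first claim.

Conversely, $p(c[d_1,\dots,d_n])^\omega$ is the tree of the system with root term $p[u]$ and equations $u=c[v_1,\dots,v_n]$ and $v_i=d_i[u]$. By the first claim for $\sim_1$, its membership in $L$ is unchanged if some $d_i$ is replaced by a $\sim$-equivalent guarded context. It is also unchanged if $p$ is replaced by an $\equiv$-equivalent context. Since $\sim$ and $\equiv$ have finite index, finitely many tests $(p,d_1,\dots,d_n)$ determine $\sim_n$.
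\end{proof}

For guarded sets $C,C'$, write $C\approx C'$ if, for every set $P$ of contexts and every guarded set $D$,
\[ P(CD)^\omega\subseteq L\iff P(C'D)^\omega\subseteq L. \]

\begin{lemma}\label{lem:sets}
The relation $\approx$ is a congruence of finite index for the product of guarded sets. For guarded $B$ and $C$, whether $BC^\omega\subseteq L$ depends only on their classes.
\end{lemma}

\begin{proof}
Let $C^{(k)}$ be the set of terms over $\{x_1,\dots,x_k\}$ that become elements of $C$ when all variables are renamed $x$. We show that $C\approx C'$ whenever $C^{(k)}$ and $C'^{(k)}$ meet the same classes of $\sim_k$. By Lemma~\ref{lem:replace}, this gives finite index.

Suppose that $P(CD)^\omega\not\subseteq L$. Apply Lemma~\ref{lem:small} to the grammar with rules $u\to c[v]$ for $c\in C$ and $v\to d[u]$ for $d\in D$, and to the terms $p[u]$ for $p\in P$. The equation for $(u,m)$ has the form $c_m[(v,1),\dots,(v,k)]$ with $c_m\in C^{(k)}$. Replace the $c_m$, one at a time, by $\sim_k$-equivalent elements of $C'^{(k)}$. By Lemma~\ref{lem:replace}, the resulting tree is still outside $L$, and it belongs to $P(C'D)^\omega$. The other direction is symmetric.

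Compatibility with products follows from $P(CBD)^\omega=P(C(BD))^\omega$ and $P(BCD)^\omega=PB(C(DB))^\omega$.

For the last claim, the test $P=\{x\}$, $D=C^\omega$ shows that $B$ can be replaced by an equivalent set. If $C\approx C'$, then $BC^\omega=B(CC)^\omega$ is included in $L$ if and only if $B(C'C)^\omega=BC'(CC')^\omega$ is. This in turn holds if and only if $BC'(C'C')^\omega=BC'^{\omega}$ is included in $L$.
\end{proof}

Let $\mathcal S$ be the finite semigroup of classes of $\approx$, and let $[C]$ be the class of $C$. The next lemma is the classical construction for Wilke algebras~\cite{Wil93}.

\begin{lemma}\label{lem:wilke}
There is an $\omega$-regular $\Omega_0\subseteq\mathcal S^\omega$ such that, for every ultimately periodic sequence $C_0,C_1,\dots$ of guarded sets, $C_0C_1\cdots\subseteq L$ if and only if $[C_0][C_1]\cdots\in\Omega_0$.
\end{lemma}

\begin{proof}
Call $(b,e)\in\mathcal S^2$ accepting if $be=b$, $ee=e$, and $BE^\omega\subseteq L$ for $B\in b$ and $E\in e$. Let $\Omega_0$ consist of the words that split into non-empty finite words with products $b,e,e,\dots$, for some accepting $(b,e)$. This language is $\omega$-regular.

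Suppose that $C_0C_1\cdots\subseteq L$. Let $B$ and $C$ be the products of a non-empty preperiod and of a period. If $[C]^n$ is idempotent, the pair $([B][C]^n,[C]^n)$ is accepting and witnesses membership in $\Omega_0$.

Conversely, take a splitting for an accepting pair $(b,e)$. Two of its cut points lie beyond the preperiod and are congruent modulo the period. They exhibit $C_0C_1\cdots$ as $BE^\omega$ with $B\in b$ and $E\in e$.
\end{proof}

\paragraph{Certificates.}
We now split a letter into its directions, as in~\cite{CDK25}. In the next definition, $R$ stands for the contexts that lead to a node, and $D_i$ for the contexts that may lead from its $i$-th child back to it.

\begin{definition}
A \emph{certificate} for a letter $a$ of arity $n$ is a tuple $\lambda=(R,a,D_1,\dots,D_n)$, where $R$ and the $D_i$ are sets of contexts such that, for every $i$ and every set $Y$ of contexts,
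\begin{equation}\label{eq:max}
R\;a(D_1,\dots,D_i\cup Y,\dots,D_n)^\omega\subseteq L \quad\Longrightarrow\quad Y\subseteq D_i.
\end{equation}
\end{definition}

Let $\Delta(\lambda,i)$ be the guarded set of contexts generated from a nonterminal $z$ by the following rules, in which $x$ is never rewritten. The rules are $z\to a(t_1,\dots,t_n)$, where each $t_j$ is $d[z]$ for some $d\in D_j$, except that $t_i$ may also be $x$. For every $Y$,
\begin{equation}\label{eq:delta}
(\Delta(\lambda,i)\,Y)^\omega=a(D_1,\dots,D_i\cup Y,\dots,D_n)^\omega.
\end{equation}
Indeed, a derivation for the right-hand side, cut wherever an element of $Y$ is chosen in direction $i$, is a derivation for the left-hand side, and conversely.

A \emph{graph} has a finite set $V$ of nodes, all reachable from a root $r$. Each node $w$ has a letter $a_w$ and children $w{\cdot}1,\dots,w{\cdot}n$, where $n$ is the arity of $a_w$. The unfoldings of graphs are the regular trees. A \emph{path} is an infinite sequence $(w_0,i_0)(w_1,i_1)\cdots$ with $w_0=r$ and $w_{j+1}=w_j{\cdot}i_j$.

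A \emph{certification} gives each node $w$ a certificate $\lambda_w$ for $a_w$, whose first component we denote by $R_w$. Writing $\Delta_j=\Delta(\lambda_{w_j},i_j)$, we call a path \emph{valid} if
\[ \Delta_0\Delta_1\cdots\subseteq L\qquad\text{and}\qquad R_{w_j}\Delta_j\Delta_{j+1}\cdots\subseteq L\ \text{ for all } j. \]

\begin{lemma}\label{lem:complete}
If the unfolding of a graph is in $L$, then the graph has a certification for which all paths are valid.
\end{lemma}

\begin{proof}
Consider families $(D_{w,i})$ of possibly empty sets of contexts, indexed by the nodes and their directions. A family defines a grammar $G$ on $V$. Its rules are $w\to a_w(t_1,\dots,t_n)$, where each $t_i$ is either $w{\cdot}i$ or $d[w]$ with $d\in D_{w,i}$. Call the family \emph{admissible} if $G(r)\subseteq L$. The family of empty sets is admissible.

The union of a chain of admissible families is admissible. Otherwise, Lemma~\ref{lem:small} gives a tree outside $L$ that is derived with finitely many rules, and these rules already belong to one member of the chain. By Zorn's lemma, there is a maximal admissible family. Let $G$ be its grammar.

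Fix $w$, and put $R_w=G_w(r)$ and $Y_i=G_w(w{\cdot}i)\cup D_{w,i}$. By~\eqref{eq:cut},
\[ G(r)=R_w\,G(w)=R_w\;a_w(Y_1,\dots,Y_n)^\omega. \]
Enlarging $D_{w,i}$ to $Y_i\cup Y$ changes only the rules of $w$. So it replaces $Y_i$ by $Y_i\cup Y$ in this formula and changes nothing else. If the resulting set is included in $L$, maximality gives $Y_i\cup Y\subseteq D_{w,i}$. Taking $Y=Y_i$ shows that $D_{w,i}=Y_i$. It follows that $\lambda_w=(R_w,a_w,D_{w,1},\dots,D_{w,n})$ is a certificate.

With $z:=w$ and $x:=w{\cdot}i$, the rules defining $\Delta(\lambda_w,i)$ are rules of $G$. Hence $\Delta_j\Delta_{j+1}\cdots\subseteq G(w_j)$ along every path. Since $G(r)\subseteq L$ and $R_{w_j}G(w_j)=G(r)$, every path is valid.
\end{proof}

\begin{lemma}\label{lem:sound}
If a graph has a certification for which all ultimately periodic paths are valid, then its unfolding is in $L$.
\end{lemma}

\begin{proof}
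Let $\pi$ be a partial function that assigns a direction to some nodes. It defines a grammar $G^\pi$ on $V$. If $\pi(w)=i$, the rules of $w$ are $w\to c[w{\cdot}i]$ for $c\in\Delta(\lambda_w,i)$. If $\pi(w)$ is undefined, the only rule is $w\to a_w(w{\cdot}1,\dots,w{\cdot}n)$. We prove that
\begin{equation}\label{eq:good}
G^\pi(r)\subseteq L\qquad\text{and}\qquad R_v\,G^\pi(v)\subseteq L\ \text{ for all } v\in V,
\end{equation}
by induction on the number of nodes where $\pi$ is undefined. For the empty function, $G^\pi(r)$ consists of the unfolding, so this proves the lemma.

Suppose that $\pi$ is total. Following $\pi$ from a node $v$ gives an ultimately periodic sequence, and $G^\pi(v)$ is the product of the sets $\Delta$ along it. Preceded by a finite path from $r$ to $v$, which we take empty if $v=r$, this sequence is an ultimately periodic path. Its validity gives~\eqref{eq:good}.

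Now let $\pi(w)$ be undefined, and let $\lambda_w=(R_w,a,D_1,\dots,D_n)$. Let $\pi_i$ extend $\pi$ by $w\mapsto i$. The grammars $G^\pi$ and $G^{\pi_i}$ differ only in the rules of $w$. Put $Y_i=G^\pi_w(w{\cdot}i)$. By~\eqref{eq:cut} and~\eqref{eq:delta},
\[ G^{\pi_i}(w)=(\Delta(\lambda_w,i)Y_i)^\omega=a(D_1,\dots,D_i\cup Y_i,\dots,D_n)^\omega. \]
The induction hypothesis gives $R_wG^{\pi_i}(w)\subseteq L$, so $Y_i\subseteq D_i$ by~\eqref{eq:max}. As this holds for every $i$,
\[ G^\pi(w)=a(Y_1,\dots,Y_n)^\omega\subseteq a(D_1,\dots,D_n)^\omega=G^{\pi_1}(w). \]
By the first identity of~\eqref{eq:cut}, $G^\pi(v)\subseteq G^{\pi_1}(v)$ for every $v$. So~\eqref{eq:good} passes from $\pi_1$ to $\pi$.
\end{proof}

\paragraph{A parity automaton.}
For a certificate $\lambda$ with first component $R$ and a direction $i$, let
\[ \theta(\lambda,i)=\bigl([R\,\Delta(\lambda,i)],[\Delta(\lambda,i)]\bigr)\in\mathcal S^2. \]
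Let $\Omega$ be the set of words $(b_0,c_0)(b_1,c_1)\cdots$ such that $c_0c_1\cdots\in\Omega_0$ and $b_jc_{j+1}c_{j+2}\cdots\in\Omega_0$ for all $j$. This language is $\omega$-regular. By Lemma~\ref{lem:wilke}, an ultimately periodic path is valid if and only if its image under $\theta$ is in $\Omega$.

Take a deterministic parity automaton for $\Omega$, with priorities on states and transition function $\delta$. Let $\aut A$ be the tree automaton with the same states, initial state and priorities, and with the transitions
\[ \bigl(q,a,\delta(q,\theta(\lambda,1)),\dots,\delta(q,\theta(\lambda,n))\bigr) \]
for all states $q$, all letters $a$, and all certificates $\lambda$ for $a$.

\begin{lemma}\label{lem:agree}
A regular tree is accepted by $\aut A$ if and only if it is in $L$.
\end{lemma}

\begin{proof}
Let $t$ be the unfolding of a graph. If $t\in L$, certify the graph by Lemma~\ref{lem:complete}. The paths whose image is outside $\Omega$ form an $\omega$-regular set with no ultimately periodic element, so there are none. The certification therefore induces an accepting run.

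Conversely, suppose that $\aut A$ accepts $t$. A positional winning strategy in the acceptance game chooses a transition for each reachable pair of a node and a state. Choose a certificate witnessing each of these transitions. The reachable pairs form a certified graph that unfolds to $t$, and the image of each of its paths is in $\Omega$. By Lemma~\ref{lem:sound}, $t\in L$.
\end{proof}

\paragraph{From regular trees to all trees.}
We now use foldability for the second time.

\begin{lemma}\label{lem:basis}
Let $K\in\{L_1,L_2\}$ and let $N$ be a regular language. If $K\cap N$ is non-empty, it contains a regular tree.
\end{lemma}

\begin{proof}
Let $t\in K\cap N$, and fix an accepting run $\rho$ on $t$ of an automaton for $N$. The priority of a node is that of its state in $\rho$. We recall the signatures of~\cite{SE89}.

For an odd priority $\ell$, write $\nu\succ_\ell\nu'$ if $\nu'$ is a proper descendant of $\nu$ and the largest priority from $\nu$ (included) to $\nu'$ (excluded) is $\ell$. Since $\rho$ is accepting, $\succ_\ell$ has no infinite descending chain. Let $\sig_\ell(\nu)$ be the ordinal rank of $\nu$ for this relation. If $\nu'$ is a child of a node $\nu$ of priority at most $\ell$, then $\sig_\ell(\nu)\ge\sig_\ell(\nu')$, and the inequality is strict if that priority is $\ell$. Let $\sig(\nu)$ be the tuple of these ranks, ordered lexicographically with the largest $\ell$ first.

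Write $\nu'\preceq\nu$ if $\rho(\nu')=\rho(\nu)$ and $\sig(\nu')\le\sig(\nu)$. There are finitely many states and signatures are well-ordered, so every infinite sequence of nodes has an infinite $\preceq$-non-decreasing subsequence.

View $t$ as a linear arena: its states are the nodes, and the only edge from $\nu$ is $\nu\to t(\nu)(\nu1,\dots,\nu n)$. Let $\sqsubseteq$ be given by Lemma~\ref{lem:fold} for $K$. The intersection of $\sqsubseteq$ and $\preceq$ is almost full, as one sees by applying $\sqsubseteq$ to a non-decreasing subsequence. Hence there are a \emph{finite} set $F$ of nodes and a map $f$ into $F$ such that $f(\nu)\sqsubseteq\nu$ and $f(\nu)\preceq\nu$ for all $\nu$. Otherwise, we could choose nodes one after another, each above none of the previous ones for this intersection.

The folded arena has a unique outcome $t'$ from the root. It lies in $K$, and it is regular because $F$ is finite. Since $f$ preserves states, $\rho$ induces a run on $t'$. Suppose that the largest priority seen infinitely often on some branch is an odd number $\ell$. Truncate the signatures to the components indexed by priorities at least $\ell$. From some point on, they never increase along the branch, and they decrease at each node of priority $\ell$. This is impossible, so $t'\in N$.
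\end{proof}

\begin{corollary}[Second item of Theorem~\ref{thm:tech}]
The automaton $\aut A$ recognizes $L$.
\end{corollary}

\begin{proof}
Let $N$ be the language of $\aut A$. By Lemma~\ref{lem:agree}, neither $L_2\cap N$ nor $L_1\setminus N$ contains a regular tree. Both $N$ and its complement are regular, so both sets are empty by Lemma~\ref{lem:basis}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Specification logics}

Exchanging the players amounts to complementing the winning condition. Theorem~\ref{thm:char} thus gives a maximality property of MSO.

\begin{corollary}
Let $\Sigma$ be finite, and let $\mathcal L$ be a class of tree languages closed under complement. Then $\Pl1$ has finite memory on all arenas for every $L\in\mathcal L$ if and only if every $L\in\mathcal L$ is definable in MSO.
\end{corollary}

Closure under complement is needed, already for words: energy conditions are not regular, yet $\Pl1$ needs no memory for them~\cite{Ohl23}.

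\subsection{Other winning conditions}

\paragraph{Almost-sure properties.}
Let $a,b$ be binary letters. Let $L$ contain the trees in which a uniformly random branch almost surely sees $a$ infinitely often, a condition of the kind studied in~\cite{CHS14}. Let $u_n$ be the context with all leaves at depth $n+1$ whose only $a$ is the leftmost node at depth $n$. A random branch of $u_n$ sees $a$ with probability $2^{-n}$. By the Borel--Cantelli lemmas, $t=u_0u_1\cdots$ is outside $L$, while every $t^{i,j}$ is in $L$. By the proof of Lemma~\ref{lem:analytic}, $L_2$ is not foldable on sequential arenas. So $\Pl2$ needs infinite memory in some sequential arena.

\paragraph{Densely antiregular trees.}
Consider the trees in which every node has a descendant whose subtree has pairwise distinct subtrees at all its nodes. This language is recognized by an algebra that is finite on every sort~\cite{BK19}, so $\sim$ has finite index. It is non-empty and contains no regular tree. The hypothesis on linear arenas therefore cannot be dropped from the second item of Theorem~\ref{thm:tech}.

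\paragraph{Words.}
When all letters are unary, trees are infinite words, and an edge labeled by a long word can be subdivided. Theorem~\ref{thm:char} then concerns ordinary games in which edges may be uncolored. If both players have finite \emph{general} memory in these games, the condition is $\omega$-regular, so both also have finite \emph{chromatic} memory. The hypothesis differs from that of~\cite{BRV23}, where memory must be chromatic but one-player arenas suffice.

\section{Conclusion}

Finite memory for both players characterizes the regular languages of infinite trees. The proof derives two properties from memory: a syntactic congruence of finite index, and the possibility of folding arbitrary trees into regular ones. The first yields an automaton on regular trees, and the second makes it correct on all trees.

Two questions remain open. One is whether linear arenas alone are enough. Our proof of finite index needs the opponent to make the same choice in all copies of a subplay, which linear arenas cannot enforce. The other is quantitative: because it relies on Ramsey-type arguments, the proof gives no bound on the size of the automaton.

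\begin{thebibliography}{99}\small
\bibitem{Arn85} A.~Arnold. A syntactic congruence for rational $\omega$-languages. \emph{Theor. Comput. Sci.} 39, 1985.
\bibitem{Blu13} A.~Blumensath. An algebraic proof of Rabin's tree theorem. \emph{Theor. Comput. Sci.} 478, 2013.
\bibitem{BI09} M.~Boja\'nczyk and T.~Idziaszek. Algebra for infinite forests with an application to the temporal logic EF. \emph{CONCUR}, 2009.
\bibitem{BK19} M.~Boja\'nczyk and B.~Klin. A non-regular language of infinite trees that is recognized by a sort-wise finite algebra. \emph{Log. Methods Comput. Sci.} 15(4), 2019.
\bibitem{BRV23} P.~Bouyer, M.~Randour and P.~Vandenhove. Characterizing omega-regularity through finite-memory determinacy of games on infinite graphs. \emph{TheoretiCS} 2, 2023.
\bibitem{CHS14} A.~Carayol, A.~Haddad and O.~Serre. Randomization in automata on infinite trees. \emph{ACM Trans. Comput. Log.} 15(3), 2014.
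\bibitem{CO25a} A.~Casares and P.~Ohlmann. Characterising memory in infinite games. \emph{Log. Methods Comput. Sci.}, 2025. arXiv:2209.12044.
\bibitem{CO25b} A.~Casares and P.~Ohlmann. The memory of $\omega$-regular and BC($\Sigma^0_2$) objectives. \emph{ICALP}, 2025. arXiv:2502.05840.
\bibitem{CDK25} T.~Colcombet, A.~Doumane and D.~Kuperberg. Tree algebras and bisimulation-invariant MSO on finite graphs. \emph{ICALP}, 2025. Extended version: arXiv:2407.12677.
\bibitem{CN06} T.~Colcombet and D.~Niwi\'nski. On the positional determinacy of edge-labeled games. \emph{Theor. Comput. Sci.} 352, 2006.
\bibitem{Koz22} A.~Kozachinskiy. Infinite separation between general and chromatic memory. arXiv:2208.02691, 2022.
\bibitem{KMTV00} O.~Kupferman, P.~Madhusudan, P.~S.~Thiagarajan and M.~Y.~Vardi. Open systems in reactive environments: control and synthesis. \emph{CONCUR}, 2000.
\bibitem{KV97} O.~Kupferman and M.~Y.~Vardi. Synthesis with incomplete information. \emph{ICTL}, 1997.
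\bibitem{Mio12} M.~Mio. Probabilistic modal $\mu$-calculus with independent product. \emph{Log. Methods Comput. Sci.} 8(4), 2012.
\bibitem{MS95} D.~E.~Muller and P.~E.~Schupp. Simulating alternating tree automata by nondeterministic automata. \emph{Theor. Comput. Sci.} 141, 1995.
\bibitem{Ohl23} P.~Ohlmann. Characterizing positionality in games of infinite duration over infinite graphs. \emph{TheoretiCS} 2, 2023.
\bibitem{PS16} M.~Przyby{\l}ko and M.~Skrzypczak. On the complexity of branching games with regular conditions. \emph{MFCS}, 2016.
\bibitem{Rab69} M.~O.~Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Trans. Amer. Math. Soc.} 141, 1969.
\bibitem{Sil70} J.~Silver. Every analytic set is Ramsey. \emph{J. Symb. Log.} 35, 1970.
\bibitem{SE89} R.~S.~Streett and E.~A.~Emerson. An automata theoretic decision procedure for the propositional mu-calculus. \emph{Inf. Comput.} 81, 1989.
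\bibitem{Tho97} W.~Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, vol.~3, Springer, 1997.
\bibitem{Wil93} T.~Wilke. An algebraic theory for regular languages of finite and infinite words. \emph{Int. J. Algebra Comput.} 3, 1993.
\bibitem{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theor. Comput. Sci.} 200, 1998.
\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:easy}}\label{app}

Fix an arena. A \emph{selection} $\mu$ from a state $s_0$ assigns to each history starting in $s_0$ a non-empty set of edges leaving its last state. Plays are the selections of singletons. A strategy $\sigma$ of $\Pl1$ defines the selection $\mu_\sigma$ that follows $\sigma$ on $S_1$ and allows all edges on $S_2$.

An \emph{edge automaton} has a finite set $Q$ of states, an initial state $q_0$, a largest priority $d$, and, for each $q\in Q$ and each edge $e$, a set $\delta(q,e)$ of \emph{moves}. A move is a subset of $\suc(e)\times\{0,\dots,d\}\times Q$. The automaton is \emph{functional} if every move contains exactly one triple for each successor.

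The automaton \emph{accepts} $\mu$ if Verifier wins the following parity game from $(s_0,q_0)$. At $(h,q)$, Refuter picks $e\in\mu(h)$, Verifier picks a move in $\delta(q,e)$, and Refuter picks a triple $(s',\ell,q')$ in that move. The priority $\ell$ is emitted, and the game continues at $(hes',q')$. A player who cannot choose loses.

The next lemma is the Muller--Schupp simulation~\cite{MS95} in this setting.

\begin{lemma}\label{lem:simulation}
For every edge automaton, there is a functional one that accepts the same selections, and whose numbers of states and priorities are bounded in terms of $|Q|$ and $d$ only.
\end{lemma}

\begin{proof}
If Verifier wins, she wins positionally. A positional strategy is given by a partial function $g_{h,e}$ on $Q$ for each history $h$ and edge $e$, with $g_{h,e}(q)\in\delta(q,e)$. For such a function $g$ and a successor $s'$, let
\[ \tau(g,s')=\{(q,\ell,q')\mid (s',\ell,q')\in g(q)\}. \]
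Each finite or infinite history allowed by $\mu$ thus yields a word over the finite alphabet of subsets of $Q\times\{0,\dots,d\}\times Q$. A \emph{thread} picks one triple from each letter of this word, so that consecutive states match and the first state is $q_0$. The strategy is winning exactly when two conditions hold:
\begin{enumerate}
\item for every allowed $h$ and every $e\in\mu(h)$, the function $g_{h,e}$ is defined on the last states of all threads along $h$;
\item along every allowed infinite history, all infinite threads satisfy the parity condition.
\end{enumerate}
The second condition is $\omega$-regular. Take a deterministic parity automaton for it, and extend its states with the set of last states of threads.

The new edge automaton has these extended states. From such a state, on an edge $e$, it has one move for each $g$ that is defined on the recorded set. This move sends each $s'\in\suc(e)$ to the state reached on reading $\tau(g,s')$, with the priority of that state. Each history is now reached in at most one state. So winning strategies of Verifier correspond to families $(g_{h,e})$ that satisfy both conditions.
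\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
As $L_2$ is regular too, it suffices to treat $\Pl1$. Fix a parity tree automaton $\aut N$ for $L_2$. We build four edge automata.

The automaton $\aut B_1$ has the states of $\aut N$. For an edge $e$ with term $t$, consider the runs of $\aut N$ on $t$ that start in $q$, are accepting on all infinite branches, and also assign states to the leaves. Each such run gives a move in $\delta(q,e)$. This move contains $(s',\ell,q')$ if some leaf labeled $s'$ has state $q'$ and $\ell$ is the largest priority strictly above it, with $\ell=0$ if $e$ is silent.

Then $\aut B_1$ accepts a play if and only if its outcome is in $L_2$. Indeed, an accepting run on the outcome can be cut into such moves, and a winning strategy of Verifier assembles its moves into a run. A branch of the outcome either stays forever in one term or crosses infinitely many terms. In the second case, its largest recurring priority is the largest one emitted infinitely often.

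Let $\aut B_2$ be a functional automaton equivalent to $\aut B_1$, given by Lemma~\ref{lem:simulation}. Let $\aut B_3$ be its dual. The moves of $\aut B_3$ from $(q,e)$ are the sets of triples that meet every move of $\aut B_2$ from $(q,e)$, with all priorities then increased by one.

We claim that $\aut B_3$ accepts $\mu_\sigma$ if and only if $\sigma$ is winning. Consider the parity game in which a first player picks both an edge allowed by $\mu_\sigma$ and a move of $\aut B_2$, a second player picks a triple, and even priorities favor the first player. Since $\aut B_2$ is functional, a strategy of the first player reaches each history at most once. A winning strategy for him is therefore a play consistent with $\sigma$, together with a winning strategy of Verifier for $\aut B_2$ on it. So he wins exactly when $\sigma$ is not winning.

The second player wins this game exactly when $\aut B_3$ accepts $\mu_\sigma$. In one direction, his answers to all possible moves form a set that meets every move. In the other, such a set supplies an answer to each move. The claim follows by determinacy.

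Let $\aut B_4$ be a functional automaton equivalent to $\aut B_3$, with state set $M$ and initial state $m_0$. The bound on $|M|$ depends only on $\aut N$. Consider the parity game on $S\times M$ in which, at $(s,m)$, the edge is picked by Verifier if $s\in S_1$ and by Refuter otherwise. Verifier then picks a move of $\aut B_4$, and Refuter picks a triple.

If $\Pl1$ wins from $s$ with $\sigma$, then $\aut B_4$ accepts $\mu_\sigma$, so Verifier wins from $(s,m_0)$. Take a positional strategy of Verifier that wins on her whole winning region. Its choices of edges define a strategy $\sigma'$ of $\Pl1$ with memory $M$, where $\upd(m,e,s')$ is the state that the chosen move assigns to $s'$. Outside her winning region, define both arbitrarily. For every $s$ such that Verifier wins from $(s,m_0)$, the same moves show that $\aut B_4$ accepts $\mu_{\sigma'}$ from $s$. Hence $\sigma'$ wins from every state from which $\Pl1$ can win.
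\end{proof}

\end{document}
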